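\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{tikz}
\usetikzlibrary{arrows}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Buchi}{\mathsf{Buchi}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Dist}{\mathsf{Dist}}

\title{Almost-Sure and Limit-Sure Winning in\\ Multiple-Environment MDPs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raskin and Sankur proved that almost-sure and limit-sure reachability, safety and parity are decidable in polynomial time in Markov decision processes (MDPs) with two environments. We give a short proof of this theorem, memory bounds included. We show that limit-sure winning amounts to almost-sure winning in an ordinary MDP, in which a run also wins if it plays infinitely often an action on which the environments disagree. The same proof works for any number of environments.
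\end{abstract}

\section{Introduction}
In a \emph{Markov decision process (MDP)}, a controller repeatedly picks an action, and the next state is drawn from a known distribution. The states from which a parity objective can be met with probability one are computable in polynomial time, and the controller needs no memory to win from them~\cite{CY95,dA97}.

\paragraph{Multiple Environments}
A \emph{multiple-environment MDP (MEMDP)}, introduced by Raskin and Sankur~\cite{RS14}, has several transition functions. One of them governs the whole run, and the controller is not told which. A state is \emph{almost-sure winning} if one strategy wins with probability one in every environment. It is \emph{limit-sure winning} if, for each $\epsilon>0$, one strategy wins with probability at least $1-\epsilon$ in every environment. The two notions differ because sampling can identify the environment with high confidence without ever giving certainty. The main theorem of~\cite{RS14} states that, with two environments, both problems are solvable in polynomial time, by strategies with finite memory.

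\paragraph{Results}
We give a new proof of this theorem. For two environments $M_1,M_2$, our limit-sure algorithm is the following.
\begin{enumerate}
\item Solve $M_1$ and $M_2$ separately. Forbid an action at a state if, in some $M_i$, it may lead to a state that is not almost-sure winning in $M_i$.
\item Keep only the edges that exist in both environments (an action left with no edge becomes a self-loop). Give the best priority to every action whose two original distributions differ.
\item Return the almost-sure winning states of the resulting MDP.
\end{enumerate}
The reason is simple. If actions with differing distributions keep being played, then a counter can tell the environments apart, and step~1 ensures that it is never too late to use this information. Where no such action can be played safely, there is nothing to learn, and the objective must be won as in an ordinary MDP. The almost-sure problem is solved by the same construction with another objective.

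The proof applies unchanged to $k$ environments, and so also yields the polynomial-space upper bounds of~\cite{VJJ23,SVJ24,CDRS25} for our three types of objectives. The results of~\cite{RS14} on thresholds below one (NP-hardness and approximation) are separate theorems, which we do not treat.

\paragraph{Related Work}
The proof in~\cite{RS14} goes through four transformations of the model: a normal form for revealing edges, the contraction of double end-components, the contraction of good end-components, and a reduction from parity to reachability. Strategies are translated back and forth along them. From that paper we take the notions of revealing edge and distinguishing action, the idea of sampling before committing, and the observation that one can always stay in the limit-sure winning region (Step~1 of Lemma~\ref{lem:complete}).

The closest work, and the simplest earlier proof we know, is due to Chatterjee, Doyen, Raskin and Sankur~\cite{CDRS25}; see also the survey~\cite{Ras26}. They handle any number of environments by recursion on sets of environments, as had been done for almost-sure winning in~\cite{VJJ23,SVJ24}, and we use this recursion too. Their almost-sure proof is already short. Their limit-sure proof puts the model in normal form, removes the winning distinguishing common end-components, and then characterizes the remaining way of winning by means of the almost-sure problem for MEMDPs. Our gain is in this part. One B\"uchi condition covers both ways of winning, so we need no normal form, no common end-components and no almost-sure algorithm for MEMDPs. The almost-sure case then costs only a few more lines.

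It is known that repeated distinguishing actions separate environments. Duan et al.~\cite{DSYXT21} use this to synthesize strategies that identify the environment. Bordais and Raskin~\cite{BR26} approximate values by showing that, after many distinguishing actions, some environment is unlikely enough to be dropped; for the qualitative problems they rely on~\cite{CDRS25}. Our strategies also drop one environment at a time, using a sequential test in the style of Wald~\cite{Wal45} and of Hellman and Cover~\cite{HC70}. Our contribution is the exact characterization of Theorem~\ref{thm:char} and its proof.

\section{Definitions}
An \emph{MDP} $M=(S,A,\delta)$ has finite sets of states and actions, and a nonempty set $A(s)\subseteq A$ of actions at each state $s$. For each \emph{pair} $(s,a)$ with $a\in A(s)$, it has a distribution $\delta(s,a)$ on $S$ with rational probabilities. A triple $(s,a,t)$ with $\delta(s,a,t)>0$ is an \emph{edge} of this pair. A \emph{run} is an infinite sequence $s_0a_0s_1a_1\ldots$ of consecutive edges, and $\Inf$ denotes the set of pairs that it plays infinitely often.

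\textit{End-components}~
Let $X$ be a set of pairs and $S(X)$ the set of their states. We call $X$ \emph{closed} if all edges of its pairs end in $S(X)$. These edges then form a graph on $S(X)$. An \emph{end-component} is a nonempty closed set whose graph is strongly connected. A \emph{bottom component} of a closed set $X$ consists of all pairs of $X$ whose states lie in a given bottom strongly connected component of its graph. It is an end-component.

\textit{Strategies}~
A \emph{strategy} $\sigma$ maps each sequence in $(SA)^*S$ to a distribution on the actions of its last state. We write $\pr^\sigma_{M,s}$ for the induced measure on runs from $s$. A strategy is \emph{pure} if it never randomizes. An \emph{$m$-memory} strategy depends only on the current state and on the state of an $m$-state deterministic automaton that reads the edges taken.\footnote{If a memory update may see only one endpoint of an edge, one also stores the last pair played. This costs a factor independent of the precision $\epsilon$ and of the transition probabilities.} It is \emph{memoryless} if $m=1$, and $\Supp(\sigma)$ then denotes the closed set of pairs $(s,a)$ with $\sigma(s)(a)>0$.

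\textit{Objectives}~
For $T\subseteq S$, the objective $\Reach(T)$ asks to visit $T$, and $\Safe(T)$ asks to stay in $T$. A \emph{parity objective} assigns a priority in $\mathbb{N}$ to each pair, and asks that the least priority in $\Inf$ be even. Priorities on states are a special case, and the two conventions are equivalent by inserting a state after each pair. For a set $F$ of pairs, $\Buchi(F)$ asks that $\Inf\cap F\neq\emptyset$. We write $\AS(M,\Psi)$ for the set of states from which some strategy satisfies $\Psi$ almost surely. If $\Psi$ depends only on $\Inf$, an end-component $D$ is \emph{$\Psi$-winning} when the runs with $\Inf=D$ satisfy $\Psi$.

We use the following classical facts about ordinary MDPs.

\begin{lemma}[\cite{CY95,dA97,CAH04,BK08}]
\label{lem:mdp}
The following hold in every MDP $M$.
\begin{enumerate}
\item[(a)] Under any strategy, almost surely, $\Inf$ is an end-component and all edges of its pairs are taken infinitely often.
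\item[(b)] Under a memoryless strategy $\tau$, the set $\Inf$ is almost surely a bottom component of $\Supp(\tau)$. Each bottom component reachable under $\tau$ occurs with positive probability.
\item[(c)] Let $\Psi=\Phi\cup\bigcap_{j=1}^r\Buchi(F_j)$ with $\Phi$ a parity objective. Then $\AS(M,\Psi)$ is the set of states from which the union of the $\Psi$-winning end-components can be reached almost surely. This set, and one memoryless strategy winning almost surely from all its states, are computable in polynomial time. If $\Psi$ is itself a parity objective, the strategy can be chosen pure.
\end{enumerate}
\end{lemma}

We recall the algorithm behind~(c). List the maximal end-components that meet every $F_j$. For each even priority $d$, add the maximal end-components among the pairs of priority at least $d$ that contain priority $d$. All listed end-components are winning, and every winning one is included in one of them. At a state that belongs to a listed end-component, play uniformly in the first such one. Elsewhere, follow a memoryless strategy for reaching them.

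\section{Multiple-Environment MDPs}
A \emph{MEMDP} $M=(S,A,(\delta_i)_{1\le i\le k})$ consists of $k\geq 2$ MDPs $M_i=(S,A,\delta_i)$ with the same pairs, called \emph{environments}. Their edges may differ. Let $\eta$ be the least positive value of $|\delta_i(s,a,t)-\delta_j(s,a,t)|$, with $\eta=1$ if there is none.

\begin{definition}
Let $\Phi$ be an objective and $K$ a nonempty subset of $\{1,\ldots,k\}$. A strategy $\sigma$ is \emph{$\epsilon$-winning for $K$} from $s$ if $\pr^\sigma_{M_i,s}[\Phi]\ge1-\epsilon$ for all $i\in K$. The state $s$ is \emph{almost-sure winning for $K$} if it has a $0$-winning strategy, and \emph{limit-sure winning for $K$} if it has an $\epsilon$-winning strategy for every $\epsilon>0$. We omit $K$ when it contains all environments.
\end{definition}

Figure~\ref{fig:ex} shows the two ways of winning limit-surely that are analyzed separately in~\cite{RS14,CDRS25}.

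\begin{figure}[ht]
\centering
\begin{tikzpicture}[st/.style={draw,circle,minimum size=14pt,inner sep=1pt},
  ac/.style={circle,fill=black,inner sep=1.3pt}]
  \node[st] (s) at (0,0) {$s$};
  \node[st] (t) at (-2,0) {$t$};
  \node[st] (w) at (2.2,0.6) {$w$};
  \node[st] (l) at (2.2,-0.6) {$v$};
  \node[ac,label=above:{$a$}] (a) at (-1,0) {};
  \node[ac,label=above:{$b_1$}] (b1) at (0.9,0.6) {};
  \node[ac,label=below:{$b_2$}] (b2) at (0.9,-0.6) {};
  \path[-latex] (s) edge (a) (a) edge[bend left=50] (s) (a) edge (t)
    (t) edge[bend right=45] (s) (s) edge (b1) (s) edge (b2)
    (b1) edge[dashed] (w) (b1) edge[dotted] (l)
    (b2) edge[dotted] (w) (b2) edge[dashed] (l);
  \begin{scope}[shift={(5,0)}]
  \node[st] (S) at (0,0) {$s$};
  \node[st] (W) at (2.2,0.6) {$w$};
  \node[st] (L) at (2.2,-0.6) {$v$};
  \node[ac,label=above:{$a$}] (A) at (0,1.1) {};
  \node[ac,label=above:{$b_1$}] (B1) at (0.9,0.6) {};
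  \node[ac,label=below:{$b_2$}] (B2) at (0.9,-0.6) {};
  \path[-latex] (S) edge (A) (A) edge[bend right=50] (S)
    (A) edge[dotted,bend left=45] (W) (S) edge (B1) (S) edge (B2)
    (B1) edge[dashed] (W) (B1) edge[dotted] (L)
    (B2) edge[dotted] (W) (B2) edge[dashed] (L);
  \end{scope}
\end{tikzpicture}
\caption{\small Two MEMDPs adapted from~\cite{RS14}. Dashed edges belong to $M_1$ only, and dotted edges to $M_2$ only. States $v,w$ are absorbing and the goal is to reach $w$. On the left, $a$ leads to $t$ with probability $i/3$ in $M_i$, so one samples $a$ and then plays $b_i$ for the more likely $i$. On the right, one plays $a$ many times, and then $b_1$ if $w$ has not been reached. In both cases $s$ is limit-sure winning but not almost-sure winning.}
\label{fig:ex}
\end{figure}

\textit{Results}~
We prove the following theorem. The case $k=2$ gives results (A) and (B) of~\cite{RS14}.

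\begin{theorem}
\label{thm:main}
For reachability, safety and parity objectives, the almost-sure and the limit-sure winning states of a MEMDP can be computed in time $2^k$ times a polynomial in the input size. They can also be computed in polynomial space. Moreover:
\begin{enumerate}
\item[(A)] Almost-sure winning states have a $0$-winning $(2^k-1)$-memory strategy.
\item[(B)] For every $\epsilon\in(0,1)$, limit-sure winning states have a pure finite-memory $\epsilon$-winning strategy. For $k=2$, its number of memory states is at most $2\lceil3/\eta\rceil^2\lceil\ln(1/\epsilon)\rceil+1=O\big(\frac1{\eta^2}\log\frac1\epsilon\big)$.
\end{enumerate}
\end{theorem}

\paragraph{Preprocessing}
For $\Reach(T)$, make the states of $T$ absorbing. For $\Safe(T)$, make the other states absorbing. This does not change the probability of the objective under any strategy, and does not decrease $\eta$. In both cases the objective becomes a parity objective, with priority $0$ on $T$ and $1$ elsewhere. From now on, $\Phi$ is a parity objective. In particular, removing a prefix of a run does not affect whether it satisfies $\Phi$.

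\paragraph{Overview}
Section~\ref{sec:red} defines the reduction and proves that it accepts all winning states. Sections~\ref{sec:as} and~\ref{sec:ls} prove the converse by building the strategies.

\section{Reduction to a Single MDP}
\label{sec:red}
We treat the two problems together. Throughout, $W_J$ denotes the set of almost-sure winning states for $J$ in the \emph{almost-sure case}, and the set of limit-sure winning states for $J$ in the \emph{limit-sure case}. We fix a nonempty set $K$ of environments, and compute $W_K$ from the sets $W_J$ with $J\subsetneq K$.

Let $K(s,a,t)=\{i\in K\mid\delta_i(s,a,t)>0\}$. The edge $(s,a,t)$ is \emph{common} if this set is $K$, and \emph{revealing} if it is a nonempty proper subset of $K$. For $i\in K$, let $\Rev_i$ be the set of pairs that have a revealing edge in $M_i$. Let $\Dist$ be the set of \emph{distinguishing} pairs, those with $\delta_i(s,a)\ne\delta_j(s,a)$ for some $i,j\in K$. Note that $\Rev_i\subseteq\Dist$.

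A pair $(s,a)$ \emph{respects} a nonempty set $J\subseteq K$ if $t\in W_J$ for every $t$ with $J\subseteq K(s,a,t)$. It is \emph{admissible} if it respects every nonempty $J\subsetneq K$. It is \emph{safe} if it also respects $K$. The algorithm only uses admissibility; safety is used in the proof.

\begin{definition}
\label{def:N}
The MDP $N_K$ has the states and pairs of $M$, and a fresh absorbing state $\bot$ of odd priority. A pair that is not admissible leads to $\bot$. An admissible pair takes one of its common edges uniformly at random, or is a self-loop if it has none. The objective in $N_K$ is
\[
\Psi_K=\begin{cases}
\Phi\cup\bigcap_{i\in K}\Buchi(\Rev_i)&\text{in the almost-sure case,}\\[2pt]
\Phi\cup\Buchi(\Dist)&\text{in the limit-sure case.}
\end{cases}
\]
\end{definition}

\begin{theorem}
\label{thm:char}
In both cases, $W_K=\AS(N_K,\Psi_K)$.
\end{theorem}

In both MEMDPs of Fig.~\ref{fig:ex}, with $K=\{1,2\}$, the only admissible pair at $s$ is $(s,a)$. It belongs to $\Dist$ but not to $\Rev_1$. Repeating it in $N_K$ therefore satisfies $\Psi_K$ in the limit-sure case, and violates it in the almost-sure case.

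The next observation is immediate from Definition~\ref{def:N}.
\begin{quote}
$(*)$ An admissible pair outside $\Rev_i$ has the same edges in $M_i$ and in $N_K$, and they are all common.
\end{quote}

We start with the inclusion from left to right.

\begin{lemma}
\label{lem:complete}
In both cases, $W_K\subseteq\AS(N_K,\Psi_K)$.
\end{lemma}
\begin{proof}
\textbf{Step 1: Every state of $W_K$ has a safe pair.}
Define the \emph{loss}
\[
\ell_J(\sigma,s)=\sum_{j\in J}\pr^\sigma_{M_j,s}[\neg\Phi].
\]
There are finitely many states and sets $J$. Hence there is a constant $c_0$, zero in the almost-sure case and positive in the limit-sure case, such that $\ell_J(\sigma,t)>c_0$ for all $J$, all $t\notin W_J$ and all $\sigma$. Let $c=pc_0$, where $p$ is the least positive probability in $M$.

Suppose that $(s,a)$ is unsafe, so that $t\notin W_J$ for some $t$ and some nonempty $J\subseteq K(s,a,t)$. If $\sigma$ starts by playing $a$ at $s$, and continues as $\sigma'$ after the edge $(s,a,t)$, then
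\begin{equation}
\label{eq:cost}
\ell_K(\sigma,s)\ \ge\ p\cdot\ell_J(\sigma',t)\ >\ c.
\end{equation}
If all pairs at $s$ are unsafe, averaging over the first action shows that every strategy has loss greater than $c$ from $s$. Thus $s\notin W_K$.

Let $X$ be the set of safe pairs at states of $W_K$. We have shown that $S(X)=W_K$. Since safe pairs are admissible and respect $K$, the set $X$ is closed in $N_K$.

\smallskip
\textbf{Step 2: Every bottom component $B$ of $X$ contains a $\Psi_K$-winning end-component of $N_K$.}
Assume that $B$ itself is not $\Psi_K$-winning. In the almost-sure case, $B\cap\Rev_i=\emptyset$ for some $i\in K$. In the limit-sure case, $B\cap\Dist=\emptyset$, so this holds for any $i\in K$. Fix such an $i$ and a state $s\in S(B)$. As $s\in W_K$, we can choose a strategy $\sigma$ whose loss $\ell=\ell_K(\sigma,s)$ is zero in the almost-sure case, and satisfies $\ell+\ell/c<1$ in the limit-sure case.

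We bound the probability that $\sigma$ plays a pair outside $B$ in $M_i$. Let $U$ be the set of prefixes $u=s_0a_0\ldots s_na_n$ of runs of $M_i$ from $s$ in which $(s_n,a_n)$ is the first pair outside $B$. By $(*)$, the $n$ edges of $u$ are common and $s_n\in S(B)$. Since $B$ contains all safe pairs at its states, $(s_n,a_n)$ is unsafe. Let $\ell_u$ be the loss for $K$, from $s_n$, of the strategy that plays $a_n$ and then continues as $\sigma$ does after $u$. Then $\ell_u>c$ by~\eqref{eq:cost}. The prefixes in $U$ define disjoint events, so
\begin{equation}
\label{eq:exit}
\ell\ \ge\ \sum_{u\in U}\Big(\min_{j\in K}\pr^\sigma_{M_j,s}[u]\Big)\,\ell_u .
\end{equation}
In the almost-sure case, every minimum in~\eqref{eq:exit} is zero. As $u$ has only common edges, it then has probability zero in every environment of $K$. Hence $\pr^\sigma_{M_i,s}[U]=0$. In the limit-sure case, no pair of $B$ is distinguishing, so $\pr^\sigma_{M_j,s}[u]$ is the same for all $j\in K$. Hence $\pr^\sigma_{M_i,s}[U]\le\ell/c$.

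We also have $\pr^\sigma_{M_i,s}[\neg\Phi]\le\ell$. So in both cases, with positive probability in $M_i$, the run plays only pairs of $B$ and satisfies $\Phi$. By Lemma~\ref{lem:mdp}(a), $B$ contains a $\Phi$-winning end-component of $M_i$. By $(*)$ it is an end-component of $N_K$, and it is $\Psi_K$-winning.

\smallskip
\textbf{End of the proof.}
From a state of $W_K$, play the pairs of $X$ uniformly at random in $N_K$. By Lemma~\ref{lem:mdp}(b), almost surely all states of some bottom component of $X$ are visited. By Step~2, a $\Psi_K$-winning end-component is then reached, and Lemma~\ref{lem:mdp}(c) concludes.
\end{proof}

For the converse, let $\tau_K$ be the memoryless strategy given by Lemma~\ref{lem:mdp}(c) for $N_K$ and $\Psi_K$. It can also be played in the environments, with the following guarantees.

\begin{lemma}
\label{lem:sim}
Let $i\in K$, and play $\tau_K$ in $M_i$ from a state of $\AS(N_K,\Psi_K)$. Almost surely:
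\begin{enumerate}
\item[(a)] every pair played, up to and including that of the first revealing edge, is admissible;
\item[(b)] if no revealing edge is taken, then $\Inf\cap\Rev_i=\emptyset$ and the run satisfies $\Psi_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
A prefix of positive probability made of admissible pairs and common edges also has positive probability in $N_K$ under $\tau_K$. Since $\tau_K$ avoids $\bot$ almost surely, the next pair is admissible. This gives (a) by induction.

By Lemma~\ref{lem:mdp}(a,b), almost surely $\Inf$ is a bottom component $B$ of $\Supp(\tau_K)$ in $M_i$, and all its edges are taken. If the run takes no revealing edge, then $B\cap\Rev_i=\emptyset$. By (a) and $(*)$, $B$ is then also a bottom component of $\Supp(\tau_K)$ in $N_K$, and a prefix of the run reaches it in $N_K$. So $\Inf=B$ has positive probability in $N_K$ under $\tau_K$, and $B$ must be $\Psi_K$-winning.
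\end{proof}

\section{Almost-Sure Parity}
\label{sec:as}
In the almost-sure case, it is enough to remember which environments are still possible.

\begin{lemma}
\label{lem:as}
In the almost-sure case, some strategy $\sigma_K$, whose memory is a nonempty subset of $K$, is $0$-winning for $K$ from every state of $\AS(N_K,\Psi_K)$.
\end{lemma}
\begin{proof}
We use induction on $|K|$. For nonempty $J\subsetneq K$, the strategy $\sigma_J$ is $0$-winning for $J$ from all of $W_J$, by Lemma~\ref{lem:complete}. Let $\sigma_K$ play $\tau_K$ until a revealing edge $(s,a,t)$ is taken, and then switch to $\sigma_J$ for $J=K(s,a,t)$. (If $|K|=1$, no edge is revealing.)

Fix $i\in K$ and apply Lemma~\ref{lem:sim}. If a switch occurs in $M_i$, then $i\in J$, and $t\in W_J$ because $(s,a)$ is admissible. So $\Phi$ then holds almost surely. Almost every run without a switch satisfies $\Psi_K$ but not $\Buchi(\Rev_i)$, and therefore satisfies $\Phi$.
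\end{proof}

\begin{remark}
If revealing edges lead to absorbing states, as in the normal form of~\cite{RS14}, switching is unnecessary and the memoryless strategy $\tau_K$ wins (for priorities on states). One can also make $\sigma_K$ pure, still with finite memory, by playing the actions of $\tau_K$ in turn at each state. Indeed, $\Inf$ is then still almost surely a bottom component of $\Supp(\tau_K)$, so the proof of Lemma~\ref{lem:sim} applies.
\end{remark}

\section{Limit-Sure Parity}
\label{sec:ls}
In the limit-sure case, the strategy may also discard an environment on statistical evidence. We first show that one bounded counter is enough to compare two environments. We use two textbook facts~\cite{Wil91}: a nonnegative supermartingale $(Y_n)$ with $Y_0=1$ converges almost surely, and it ever reaches a value $\geq\lambda$ with probability at most $1/\lambda$.

Fix $\gamma\in(0,1)$, and let $L=\lceil3/\eta\rceil$ and $H=L^2\lceil\ln(1/\gamma)\rceil$.

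\begin{lemma}
\label{lem:test}
For any two environments $i\neq j$, there is a deterministic automaton, the \emph{test for $\{i,j\}$}, that reads edges and may stop by rejecting $i$ or $j$. It has $2H-1$ non-stopping states. For $e\in\{i,j\}$, under any strategy and from any state of $M_e$:
\begin{enumerate}
\item[(a)] it rejects $e$ with probability at most $\gamma$;
\item[(b)] almost surely, it stops if pairs with $\delta_i(s,a)\ne\delta_j(s,a)$ are played infinitely often.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a pair with $\delta_i(s,a)\ne\delta_j(s,a)$. Both distributions sum to one, so some state $t$ has $\delta_i(s,a,t)\ge\delta_j(s,a,t)+\eta$. Since $L\eta\ge3$, there is an integer $m$ with
\[
L\,\delta_j(s,a,t)+1\ \le\ m\ \le\ L\,\delta_i(s,a,t)-1.
\]
Playing this pair scores $L-m$ if the next state is $t$, and $-m$ otherwise. As $1\le m\le L-1$, this score $\xi$ is a nonzero integer with $|\xi|\le L$. Its mean is at least $1$ in $M_i$ and at most $-1$ in $M_j$. All pairs on which $\delta_i$ and $\delta_j$ agree score $0$.

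The test stores the total score $Z_n$ after $n$ steps. It stops and rejects $i$ when $Z_n\le-H$, and stops and rejects $j$ when $Z_n\ge H$. After that, $Z_n$ stays constant.

Let $e=i$; the other case is symmetric, with $-Z_n$ in place of $Z_n$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$, the score of each pair considered above satisfies, in $M_i$,
\[
\expect\big[\exp(-\xi/L^2)\big]\ \le\ 1-\frac1{L^2}+\frac{L^2}{L^4}\ =\ 1.
\]
So $Y_n=\exp(-Z_n/L^2)$ is a nonnegative supermartingale under any strategy, with $Y_0=1$. Rejecting $i$ requires $Y_n\ge\exp(H/L^2)\ge1/\gamma$, which gives (a). Moreover $Y_n$ converges almost surely, so the bounded integer sequence $Z_n$ is eventually constant. Until the test stops, each pair with $\delta_i(s,a)\ne\delta_j(s,a)$ changes $Z_n$. This gives (b).
\end{proof}

\begin{lemma}
\label{lem:ls}
In the limit-sure case, some pure finite-memory strategy $\sigma_K$ is $\binom{|K|}{2}\gamma$-winning for $K$ from every state of $\AS(N_K,\Psi_K)$. It is memoryless if $|K|=1$, and has at most $2H+1$ memory states if $|K|=2$.
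\end{lemma}
\begin{proof}
The objective $\Psi_K$ is the parity objective obtained from $\Phi$ by giving priority $0$ to the pairs of $\Dist$. So we can take $\tau_K$ pure.

We use induction on $|K|$. For nonempty $J\subsetneq K$, the guarantee of $\sigma_J$ holds from all of $W_J$, by Lemma~\ref{lem:complete}. Let $\sigma_K$ play $\tau_K$ while running the tests for all two-element subsets of $K$. At the first edge $(s,a,t)$ that is revealing or stops a test, it switches to $\sigma_J$, started afresh from $t$, where
\[
J=\begin{cases}
K(s,a,t)&\text{if the edge is revealing,}\\
K\setminus\{j\}&\text{otherwise, with $j$ the least environment just rejected.}
\end{cases}
\]
If $|K|=1$, there is no test and no switch. If $|K|=2$, the memory consists of the $2H-1$ states of one test, and one state for each singleton $J$.

Fix $i\in K$. We bound the probability of violating $\Phi$ in $M_i$ by considering three kinds of runs.

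\emph{No switch occurs.} Almost every such run satisfies $\Psi_K$, by Lemma~\ref{lem:sim}(b). For each $(s,a)\in\Dist$, some $j\in K$ has $\delta_j(s,a)\neq\delta_i(s,a)$. The test for $\{i,j\}$ never stops, so by Lemma~\ref{lem:test}(b) this pair is almost surely played finitely often. Thus almost every such run violates $\Buchi(\Dist)$, and therefore satisfies $\Phi$.

\emph{A switch occurs with $i\notin J$.} An edge taken in $M_i$ has $i\in K(s,a,t)$. So $i$ was rejected by one of the $|K|-1$ tests that involve it. By Lemma~\ref{lem:test}(a), this has probability at most $(|K|-1)\gamma$.

\emph{A switch occurs with $i\in J$.} The edge $(s,a,t)$ is revealing or common, and in both cases $J\subseteq K(s,a,t)$ and $J\neq K$. The pair $(s,a)$ is admissible by Lemma~\ref{lem:sim}(a), so $t\in W_J$. From $t$, the strategy $\sigma_J$ violates $\Phi$ with probability at most $\binom{|K|-1}2\gamma$.

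The total is at most $(|K|-1)\gamma+\binom{|K|-1}2\gamma=\binom{|K|}2\gamma$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:char}]
Since $\gamma$ is arbitrary, Theorem~\ref{thm:char} follows from Lemmas~\ref{lem:complete}, \ref{lem:as} and~\ref{lem:ls}. For $K=\{1,\ldots,k\}$, Lemma~\ref{lem:as} then gives (A), and Lemma~\ref{lem:ls} with $\gamma=\epsilon/\binom k2$ gives~(B).

It remains to bound the complexity. Set $W_\emptyset=S$, and note that $W_J\subseteq W_{J'}$ whenever $J'\subseteq J$. Hence a pair $(s,a)$ is admissible exactly when each of its revealing edges $(s,a,t)$ ends in $W_{K(s,a,t)}$, and each of its common edges ends in $\bigcap_{j\in K}W_{K\setminus\{j\}}$. By Theorem~\ref{thm:char} and Lemma~\ref{lem:mdp}(c), $W_K$ is therefore computable in polynomial time from polynomially many sets $W_J$ with $J\subsetneq K$. Computing all the sets $W_K$ by increasing size of $K$ solves $2^k-1$ MDPs with $|S|+1$ states, that is, three MDPs when $k=2$. Recomputing them on demand gives a recursion of depth at most $k$, which runs in polynomial space.
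\end{proof}

\end{document}
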